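\documentclass[11pt,reqno]{amsart}
\usepackage[left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title[Global rigidity of solvable group actions]{Global rigidity of solvable group actions on $\T^2$ with an Anosov element}
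\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every virtually solvable group of $C^1$ diffeomorphisms of $\T^2$ containing an Anosov diffeomorphism is topologically conjugate to a group of affine maps. In class $C^r$, $r\geq2$, the conjugacy is $C^{r-\eps}$ unless the group is virtually cyclic, and the threshold $r=2$ is sharp. For $C^1$ groups containing an Anosov element, the Tits alternative holds if area is preserved and fails in general. On $\T^d$, $d\geq4$, topological rigidity fails in class $C^r$ for $r<d-2$, already for polycyclic Abelian-by-Cyclic groups.
\end{abstract}

\maketitle

\section{Introduction}

This article classifies the solvable groups of diffeomorphisms of $\T^2$ that contain an Anosov diffeomorphism. The basic examples come from the Abelian-by-Cyclic (ABC) groups $\Gamma_B=\Z\ltimes_B\Z^n$, $B\in\GL_n(\Z)$, where the generator of $\Z$ is also denoted by $B$. We write $\Aff(\T^d)$ for the group of maps $x\mapsto Lx+v$ with $L\in\GL_d(\Z)$ and $v\in\T^d$, and $\F_2$ for the free group of rank two.

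\subsection{The topological classification}
Let $f\in\Diff^1(\T^2)$ be Anosov. By a theorem of Franks \cite{F}, there is a homeomorphism $h$ homotopic to the identity such that $A=hfh^{-1}$ is a hyperbolic automorphism. We call $h$ the \emph{Franks conjugacy} of $f$.

Hurtado and Xue \cite[Theorem 1.1]{HX} considered actions $\Phi:\Gamma_B\to\Diff^r(\T^2)$ with $r>2$, $B\in\SL_2(\Z)$ hyperbolic and $\Phi(B)$ Anosov. They proved that a finite index subgroup is topologically conjugate to an affine action. Our first result covers all virtually solvable groups, finitely generated or not, and needs only one derivative.

\begin{theorem}\label{ThmTop}
Let $G$ be a subgroup of $\Diff^1(\T^2)$ containing an Anosov diffeomorphism $f$, with Franks conjugacy $h$. The following are equivalent:
\begin{enumerate}
\item $G$ is virtually solvable;
\item $G$ contains no copy of $\F_2$ and preserves a Borel probability measure of full support;
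\item $hGh^{-1}\subset\Aff(\T^2)$, and the image of this group in $\GL_2(\Z)$ is virtually cyclic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{CorABC}
For every $n$ and every $B\in\GL_n(\Z)$, every $C^1$ action of $\Gamma_B$ on $\T^2$ with an Anosov element is topologically conjugate to an affine action.
\end{corollary}

If $B$ is hyperbolic, then $\Z^n$ has finite image in $\GL_2(\Z)$, since an image of rank one would give $B$ an eigenvalue $\pm1$. So a finite index subgroup of $\Z^n$ acts by translations, as in \cite{HX}.

\begin{remark}
The Anosov element cannot simply be dropped. If $B\in\SL_2(\Z)$ has trace greater than $2$, then $\Gamma_B$ embeds in the affine group of the line, hence in $\mathrm{PSL}_2(\R)$. It therefore acts faithfully and analytically on $\R\mathrm P^1\times\R\mathrm P^1$ through the first factor. This action has an open set of non-recurrent points for a generator of $\Z^2$, so it is not conjugate to an affine action.
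\end{remark}

\subsection{Smooth conjugacy}
In \cite[Theorems 1.4--1.6]{HX}, the conjugacy is shown to be smooth under a volume preservation assumption, or for almost every rotation matrix. The authors suggest that volume preservation might be unnecessary. We show that neither assumption is needed.

\begin{theorem}\label{ThmSmooth}
Let $r\geq2$, and let $G\subset\Diff^r(\T^2)$ be a virtually solvable group containing an Anosov diffeomorphism $f$. If $G$ is not virtually cyclic, then the Franks conjugacy $h$ and its inverse are $C^{r-\eps}$ for every $\eps>0$.
\end{theorem}

In particular, every faithful $C^\infty$ action of $\Gamma_B$ on $\T^2$ with an Anosov element is $C^\infty$ conjugate to an affine action. For such actions this answers, without any closeness assumption, a question of Wilkinson and Xue \cite[Section 1.2]{WX}. Virtually cyclic groups have to be excluded, as $G=\langle f\rangle$ shows.

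The next theorem shows that the bound $r\geq2$ is optimal, and that Corollary \ref{CorABC} does not extend to higher dimensions. A matrix is \emph{irreducible} if its characteristic polynomial is irreducible over $\mathbb Q$.

\begin{theorem}\label{ThmEx}
\leavevmode
\begin{enumerate}
\item Let $1\leq r<2$, and let $A\in\SL_2(\Z)$ have trace greater than $2$. There is a faithful action $\Phi:\Gamma_A\to\Diff^r(\T^2)$, with $\Phi(A)$ Anosov, that is not $C^1$ conjugate to an affine action.
\item Let $d\geq4$ and $1\leq r<d-2$. There are an irreducible hyperbolic $A\in\SL_d(\Z)$ and a faithful action $\Phi:\Gamma_A\to\Diff^r(\T^d)$, with $\Phi(A)$ Anosov, such that no finite index subgroup is topologically conjugate to an affine action.
\end{enumerate}
\end{theorem}

The study of ABC actions on tori with an Anosov element was begun by Wilkinson and Xue \cite{WX}. They proved topological rigidity in all dimensions under a slow oscillation hypothesis, which by Theorem \ref{ThmEx}(2) cannot be removed in finite regularity. The closest work after \cite{HX} is that of Dong and Shi \cite{DS}. They proved that locally free $C^r$ actions of $\Z\ltimes_\lambda\R$ on $\T^2$, $r\geq 2$, are $C^{r-\eps}$ conjugate to affine actions, without assuming hyperbolicity, and they gave a non-rigid $C^{1+\alpha}$ example derived from an Anosov map. Their proof uses the flow and Herman's theory of circle maps; see also Gu \cite{Gu} on smooth stable foliations. Our groups need not contain a flow, and we do not use circle maps. The examples of Theorem \ref{ThmEx} perturb an automorphism along one eigendirection, as do the example in \cite{DS} and de la Llave's examples in \cite{dL}.

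\subsection{Free subgroups}
We use the following alternative of Hurtado and Xue to find an invariant foliation.

\begin{theorem}[{\cite[Theorem 1.10]{HX}}]\label{ThmHX}
If $G\subset\Diff^1(\T^2)$ contains an Anosov diffeomorphism $f$ and no copy of $\F_2$, then a subgroup of index at most two preserves the stable or the unstable foliation of $f$.
\end{theorem}

In the conservative case, Theorem \ref{ThmTop} turns this into the full Tits alternative.

\begin{corollary}\label{CorTits}
A group of area-preserving $C^1$ diffeomorphisms of $\T^2$ with an Anosov element either contains $\F_2$ or is virtually metabelian.
\end{corollary}

One would like to remove the invariant measure from Theorem \ref{ThmTop}(2). This is impossible.

\begin{theorem}\label{ThmNoTits}
Let $A\in\SL_2(\Z)$ have trace greater than $2$. There is $g\in\Diff^1(\T^2)$ such that $\langle A,g\rangle$ contains no copy of $\F_2$ and is not virtually solvable.
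\end{theorem}

We do not know whether such a group exists in class $C^r$ with $r>1$. We also leave open the topological rigidity of ABC actions on $\T^3$, and of $C^\infty$ ABC actions on $\T^d$ for $d\geq4$.

The paper is organized as follows. Section \ref{SRed} contains an outline and the basic reductions for Theorem \ref{ThmTop}. Section \ref{SLeaf} treats groups that preserve every unstable leaf, and Section \ref{STop} completes the proof. Theorems \ref{ThmSmooth}, \ref{ThmEx} and \ref{ThmNoTits} are proved in Sections \ref{SSmooth}, \ref{SEx} and \ref{SNoTits}.

\section{Proof outline and basic reductions}\label{SRed}

\subsection{Outline of the proof of Theorem \ref{ThmTop}}
By Theorem \ref{ThmHX}, we may assume that $G$ preserves the unstable foliation. The main object is the subgroup $G_0$ of elements that are homotopic to the identity and preserve each leaf.

\textbf{Step 1}: Either hypothesis (1) or hypothesis (2) gives a normal subgroup $N\subset G_0$, nontrivial when $G_0$ is, in which no element moves some points forward and others backward. Thus $N$ is totally ordered.

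\textbf{Step 2}: Conjugation by $f$ at least doubles each positive element of $N$. Together with differentiability along leaves, this shows that $N$ acts freely, and then that it acts by translations. This forces $G$ to be affine if $N$ is nontrivial.

\textbf{Step 3}: If $G_0$ is trivial, the elements homotopic to the identity commute, and a limit argument shows that they are translations.

\subsection{Recognizing affine maps}
We write $T_v$ for the translation by $v$. The following facts are standard.

\begin{lemma}\label{LmAff}
Let $A\in\GL_d(\Z)$ be hyperbolic, and let $k$ be a homeomorphism of $\T^d$.
\begin{enumerate}
\item If $d=2$, every infinite $A$-invariant subgroup of $\T^2$ is dense.
\item If $k$ normalizes a dense group of translations, then $k$ is affine.
\item If $kAk^{-1}$ is affine, then $k$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the identity component of the closure is a nontrivial invariant subtorus, and $A$ has no rational eigendirection.

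For (2), the identity $k(x+v)=k(x)+k(v)-k(0)$ holds for a dense set of $v$, hence for all $v$.

For (3), write a lift of $k$ as $L+P$, with $L$ linear and $P$ periodic. Then $A'=LAL^{-1}$ is the linear part of $kAk^{-1}$, and $P\circ A-A'P$ is constant. So $P_0=P-\int P$ satisfies $P_0\circ A^n=(A')^nP_0$ for all $n\in\Z$. Since $P_0$ is bounded and $A'$ is hyperbolic, $P_0=0$.
\end{proof}

\subsection{Linear coordinates}\label{SSCoord}
Assume (1) or (2) of Theorem \ref{ThmTop}. Until the end of Section \ref{STop} we identify $G$ with $hGh^{-1}$, so that $f=A$. We want to show that $G$ is affine.

It suffices to show that some normal subgroup $G'$ of finite index is affine. Indeed, $G'$ contains some $A^q$ with $q\geq1$, so $kA^qk^{-1}\in G'$ is affine for every $k\in G$, and Lemma \ref{LmAff}(3) applies. We may therefore use Theorem \ref{ThmHX}, replace $f$ by a nonzero even power, and assume the following:
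\begin{itemize}
\item $G$ preserves the unstable foliation of $A$, and in case (1) it is solvable;
\item $Au=\lambda u$ and $As=\lambda^{-1}s$, for unit vectors $u,s$ and a number $\lambda>2$.
\end{itemize}
We often use that long segments parallel to $u$ or to $s$ are uniformly dense: for every nonempty open $U\subset\T^2$, all sufficiently long such segments meet $U$.

Let $G_1$ be the subgroup of elements homotopic to the identity. A lift of $g\in G_1$ acts on the leaf space $\R^2/\R u$. It commutes there with the dense group of translations induced by $\Z^2$, so it acts as a translation. The lift thus has the form
\begin{equation}\label{EqLift}
x\longmapsto x+\beta s+\varphi(x)u,
\end{equation}
with $\beta\in\R$ and $\varphi$ continuous and periodic. Put $\Lambda=\{\beta:\beta s\in\Z^2+\R u\}\cong\Z^2$. Then $g\mapsto\beta$ is a homomorphism $G_1\to\R/\Lambda$.

Its kernel $G_0$ consists of the elements of $G_1$ that preserve every unstable leaf, so it is normal in $G$. Each $g\in G_0$ has a unique lift of the form $x+\varphi_g(x)u$, which is increasing on every line parallel to $u$. We write $g_n=A^ngA^{-n}$. For $a,g\in G_0$ we have
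\begin{equation}\label{EqPhi}
\varphi_{ag}=\varphi_g+\varphi_a\circ g,\qquad \varphi_{g_n}=\lambda^n\varphi_g\circ A^{-n}.
\end{equation}

\section{Groups preserving every unstable leaf}\label{SLeaf}

We say that $g\in G_0$ \emph{changes sign} if $\varphi_g$ takes both positive and negative values. A subgroup $N\subset G_0$ is \emph{ordered} if none of its elements changes sign. In that case the relation
\[
a\leq b\quad\Longleftrightarrow\quad\varphi_a\leq\varphi_b\ \text{ everywhere}
\]
is a total order on $N$, as one sees by considering $a^{-1}b$. The main result of this section is the following.

\begin{proposition}\label{PropOrdered}
An ordered subgroup $N\subset G_0$ normalized by $A$ consists of translations.
\end{proposition}

\subsection{Two sources of ordered groups}

\begin{lemma}\label{LmAbelian}
An abelian subgroup $N\subset G_0$ normalized by $A$ is ordered.
\end{lemma}

\begin{proof}
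Suppose that $g\in N$ changes sign, and let $U^\pm=\{\pm\varphi_g>0\}$. Each $g_n$ commutes with $g$ and is increasing on leaves, so it preserves $U^+$. Choose $x\in U^+$ and $t\in\R$ with $x+tu\in U^-$.

There are $c,L>0$ such that $\varphi_g$ takes every value in $[-c,c]$ on every stable segment of length $L$. By \eqref{EqPhi}, for large $n$ there is $\tau_n\in[0,L\lambda^{-n}]$ with $\varphi_{g_n}(x+\tau_ns)=t$. Then $g_n$ sends $x+\tau_ns$ to $x+\tau_ns+tu$. For large $n$, the first point lies in $U^+$ and the second in $U^-$, a contradiction.
\end{proof}

\begin{lemma}\label{LmMeasure}
If $G$ preserves a probability measure of full support, then $G_0$ is ordered.
\end{lemma}

\begin{proof}
If $g$ changes sign, then $\varphi_g$ vanishes somewhere on every sufficiently long unstable segment. So every $g$-orbit converges monotonically along its leaf to a fixed point. The nonempty open set $\{\varphi_g\neq0\}$ then contains no recurrent point, contrary to Poincar\'e recurrence.
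\end{proof}

\subsection{Absence of fixed points}
The next lemma is the only place, apart from Theorem \ref{ThmHX}, where we use the differentiability of $G$. Comparing displacements near a common fixed point is a familiar device for $C^1$ actions of ABC groups; see \cite{MC,BMNR}.

\begin{lemma}\label{LmFree}
Let $N$ be as in Proposition \ref{PropOrdered}. If $g\in N$ and $g>\id$, then $\varphi_g>0$ everywhere.
\end{lemma}

\begin{proof}
We have
\[
\max\varphi_{g_1}=\lambda\max\varphi_g>2\max\varphi_g\geq\max\varphi_{g^2}.
\]
Since the order is total, it follows that
\begin{equation}\label{EqDouble}
g_1\geq g^2.
\end{equation}
Suppose that $Z=\{\varphi_g=0\}$ is nonempty. By \eqref{EqDouble}, $AZ\subset Z$. Hence $K=\bigcap_{n\geq0}A^nZ$ is nonempty and compact, and $AK=K$.

Take a Riemannian metric, for the original smooth structure, in which $f^{-1}$ does not expand unstable vectors. Let $d$ be arc length along the unstable leaves. Let $f'$ and $g'$ be the derivatives of $f$ and $g$ along the leaves; they are positive continuous functions on $\T^2$. Since $g$ fixes the points of $Z$ and moves no point backward, $g'=1$ on $Z$. Set
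\[
\omega(\eps)=\sup\Big\{\frac{d(x,gx)}{d(x,y)}:\ y\in K,\ x\in W^u(y),\ 0<d(x,y)\leq\eps\Big\}.
\]
This is finite because $g'$ is bounded.

Take $x,y$ as in this supremum, and put $\bar x=A^{-1}x$ and $\bar y=A^{-1}y\in K$. Then $d(\bar x,\bar y)\leq\eps$. By \eqref{EqDouble}, the points $x$, $gx$, $g^2x$, $Ag\bar x$ occur in this order on their leaf. The segment $[x,gx]$ lies within $O(\eps)$ of $y$, and the segments $[\bar x,g\bar x]$ and $[\bar x,\bar y]$ lie within $O(\eps)$ of $\bar y$. Therefore, uniformly as $\eps\to0$,
\begin{align*}
(2+o(1))\,d(x,gx)=d(x,g^2x)&\leq d(A\bar x,Ag\bar x)=(1+o(1))f'(\bar y)\,d(\bar x,g\bar x),\\
d(x,y)&=(1+o(1))f'(\bar y)\,d(\bar x,\bar y).
\end{align*}
Dividing gives $\omega(\eps)\leq\frac34\omega(\eps)$ for small $\eps$, so $\omega(\eps)=0$.

Thus $Z$ contains a nondegenerate unstable segment. As $AZ\subset Z$, it contains arbitrarily long ones. Since $Z$ is closed, $Z=\T^2$, which contradicts $g>\id$.
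\end{proof}

\subsection{Proof of Proposition \ref{PropOrdered}}
By Lemma \ref{LmFree}, $N$ acts freely on each line parallel to $u$. By H\"older's theorem \cite{N}, $N$ is abelian. Fix $g>\id$ in $N$, and put $m=\min\varphi_g>0$ and $M=\max\varphi_g$. Write $\osc=\max-\min$. We first show that
\begin{equation}\label{EqOsc}
\osc\varphi_{g^k}=o(k)\qquad\text{as }k\to\infty.
\end{equation}

Given $\eta>0$, let $a=g_{-n}$ with $n$ so large that $0<\varphi_a\leq\eta$. By uniform continuity, there is $\delta>0$ such that
\[
\varphi_g(x+w)\leq\varphi_g(x)+\min\varphi_a\leq\varphi_{ag}(x)\qquad\text{for all }x\text{ and all }|w|\leq\delta.
\]
In other words, $T_{-w}gT_w\leq ag$ on every line parallel to $u$. Both maps are increasing on these lines, so $T_{-w}g^kT_w\leq(ag)^k=a^kg^k$. Hence
\[
\varphi_{g^k}(x+w)\leq\varphi_{g^k}(x)+k\eta\qquad(|w|\leq\delta).
\]
Choose $L$ such that unstable segments of length $L$ are $\delta$-dense, and an integer $j\geq L/m$. For $0\leq t\leq L$ we have $x+tu\leq g^jx$ on the line through $x$, so $g^k(x+tu)\leq g^jg^kx$. Hence
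\[
\varphi_{g^k}(x+tu)\leq\varphi_{g^k}(x)+jM\qquad(0\leq t\leq L).
\]
Every point of $\T^2$ has the form $x+tu+w$ with such $t$ and $w$. Thus $\osc\varphi_{g^k}\leq k\eta+jM$, which proves \eqref{EqOsc}.

For $n\geq1$, choose $k$ with $g^k\leq g_n<g^{k+1}$. Then $km\leq\lambda^nM$ and $\varphi_{g^k}\leq\varphi_{g_n}\leq\varphi_{g^k}+M$. By \eqref{EqPhi} and \eqref{EqOsc},
\[
\lambda^n\osc\varphi_g=\osc\varphi_{g_n}\leq\osc\varphi_{g^k}+M=o(\lambda^n).
\]
So $\varphi_g$ is constant. \qed

\section{Proof of Theorem \ref{ThmTop}}\label{STop}

If (3) holds, then $G$ is an extension of a virtually cyclic group by an abelian group, and it preserves $h^{-1}_*\mathrm{Leb}$. So $G$ is virtually metabelian, and (1) and (2) hold.

Conversely, assume (1) or (2). It is enough to prove that $G$ is affine. Its image in the virtually free group $\GL_2(\Z)$ then contains no $\F_2$, and so is virtually cyclic. We work in the setting of Section \ref{SSCoord}.

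\subsection{Case $G_0\neq\{\id\}$}
Under (1), let $N$ be the last nontrivial term of the derived series of $G_0$. Under (2), let $N=G_0$. In both cases $N$ is nontrivial and normal in $G$, and it is ordered by Lemma \ref{LmAbelian} or Lemma \ref{LmMeasure}. By Proposition \ref{PropOrdered}, $N$ consists of translations parallel to $u$. So it is infinite, and it is dense by Lemma \ref{LmAff}(1). By Lemma \ref{LmAff}(2), $G$ is affine.

\subsection{Case $G_0=\{\id\}$}
Now $G_1$ embeds in $\R/\Lambda$, so it is abelian. We claim that every $g\in G_1$ is a translation. If $g$ has the lift \eqref{EqLift}, then $g_{-n}$ has the lift
\[
x\longmapsto x+A^{-n}(\beta s)+\lambda^{-n}\varphi(A^nx)u.
\]
Let $\Omega\subset\T^2$ be the set of limit points of $A^{-n}(\beta s)$ as $n\to+\infty$. It is $A$-invariant. For $w\in\Omega$, the map $T_w$ is a uniform limit of elements of $G_1$, so it commutes with $g$.

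If $\Omega$ generates an infinite group, this group is dense. Then $g$ commutes with all translations, and so is a translation.

Otherwise $q\Omega=\{0\}$ for some $q\geq1$, and $A^{-n}(q\beta s)\to0$. Then $q\beta s$ lies on the unstable manifold of $0$, that is, $q\beta\in\Lambda$. So $g$ has finite order dividing $q$. The group $\R/\Lambda$ has only finitely many such elements, so two of the conjugates $g_n$ coincide, and $g$ commutes with a nonzero power of $A$. By Lemma \ref{LmAff}(3), $g$ is affine, hence a translation. This proves the claim.

Finally, let $k\in G$. Its action on homology is an integer matrix that preserves $\R u$, and hence also the Galois conjugate line $\R s$. This matrix therefore commutes with $A$. So $kAk^{-1}\in G_1A$ is affine, and $k$ is affine by Lemma \ref{LmAff}(3). \qed

\section{Higher regularity: proof of Theorem \ref{ThmSmooth}}\label{SSmooth}

We return to the original coordinates. Replacing $f$ by $f^2$, we keep the notation $u,s,\lambda$ of Section \ref{SSCoord}. By Theorem \ref{ThmTop}, and since $G$ is not virtually cyclic, the group
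\[
V=\{v\in\T^2:\ h^{-1}T_vh\in G\}
\]
is infinite. It is $A$-invariant, hence dense.

\subsection{Preparations from hyperbolic dynamics}
We use the following known facts about a $C^r$ Anosov diffeomorphism $f$ of $\T^2$, $r\geq2$.
\begin{enumerate}
\item[(H1)] The bundles $E^u$ and $E^s$ are $C^1$, and $h^{\pm1}$ are H\"older \cite[Chapter 19]{KH}.
\item[(H2)] Let $\mu^+$ be the SRB measure. For a compact unstable segment $\gamma$ and continuous functions $\rho$ on $\gamma$ and $\Psi$ on $\T^2$,
\[
\int_\gamma(\Psi\circ f^n)\,\rho\,d\ell\ \longrightarrow\ \int_\gamma\rho\,d\ell\int\Psi\,d\mu^+\qquad(n\to+\infty),
\]
where $d\ell$ is arc length. This is the mixing of $\mu^+$ \cite{Bo}, applied after thickening $\gamma$ along local stable leaves.
\item[(H3)] A H\"older function that is an $L^2$ coboundary over $A$ is the coboundary of a continuous function \cite{Li}.
\item[(H4)] If both Lyapunov exponents of every periodic orbit of $f$ equal those of $A$, then $h^{\pm1}$ are $C^{r-\eps}$ for every $\eps>0$ \cite{dL}.
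\end{enumerate}

For $p\in\Z^2\setminus\{0\}$, write $p_n=(A^t)^np$ and $\chi_p(x)=e^{2\pi i\,p\cdot x}$. Sums of Fourier coefficients along the orbits $(p_n)$ are the classical obstructions to being a coboundary over $A$; see \cite{V}. We will show that they vanish for the logarithm of the unstable derivative. Although $h$ is so far only H\"older, the following estimate holds.

\begin{lemma}\label{LmDecay}
Let $\theta\in C^1(\T^2)$ and $\Theta=\theta\circ h^{-1}$. For every $p\neq0$,
\[
\lambda^{|n|}\,\widehat\Theta(p_n)\to0\qquad\text{as }|n|\to\infty.
\]
\end{lemma}

\begin{proof}
Let $\gamma_x=h^{-1}\{x+tu:0\leq t\leq1\}$. These are oriented unstable segments of uniformly bounded length, so $t\mapsto\Theta(x+tu)$ has uniformly bounded variation on $[0,1]$. Since $\chi_{p_n}\circ h=\chi_p\circ h\circ f^n$, integration by parts gives
\begin{align*}
\int_{\gamma_x}(\bar\chi_p\circ h\circ f^n)\,d\theta
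={}&(\bar\chi_{p_n}\Theta)(x+u)-(\bar\chi_{p_n}\Theta)(x)\\
&+2\pi i\,(p_n\cdot u)\int_0^1(\bar\chi_{p_n}\Theta)(x+tu)\,dt.
\end{align*}
Integrate over $x\in\T^2$ with respect to Lebesgue measure. The boundary terms cancel, and we get
\[
2\pi i\,(p\cdot u)\,\lambda^n\,\widehat\Theta(p_n)=\int_{\T^2}\int_{\gamma_x}(\bar\chi_p\circ h\circ f^n)\,d\theta\,dx.
\]
The inner integral is uniformly bounded. By (H2), as $n\to+\infty$ it tends to $c\,(\Theta(x+u)-\Theta(x))$, where $c=\int\bar\chi_p\circ h\,d\mu^+$. This limit has integral zero in $x$. Since $p\cdot u\neq0$, dominated convergence proves the lemma for $n\to+\infty$. For $n\to-\infty$, use $f^{-1}$ and $s$.
\end{proof}

\subsection{Vanishing of the obstructions}
For $v\in V$, the diffeomorphism $k_v=h^{-1}T_vh$ preserves the unstable foliation of $f$. Put
\[
\psi=\log\|Df|_{E^u}\|\circ h^{-1},\qquad J_v=\log\|Dk_v|_{E^u}\|\circ h^{-1}.
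\]
By (H1), Lemma \ref{LmDecay} applies to $\psi$ and to each $J_v$.

\begin{proposition}\label{PropObs}
For every $p\neq0$ we have $\sum_{n\in\Z}\widehat\psi(p_n)=0$.
\end{proposition}

\begin{proof}
The relation $k_vk_w=k_wk_v$ gives $J_v(x+w)-J_v(x)=J_w(x+v)-J_w(x)$. Therefore
\[
(\chi_p(w)-1)\widehat J_v(p)=(\chi_p(v)-1)\widehat J_w(p).
\]
Since $V$ is dense, for each $p\neq0$ there is a unique number $b(p)$ with
\begin{equation}\label{Eqb}
\widehat J_v(p)=(\chi_p(v)-1)\,b(p)\qquad\text{for all }v\in V.
\end{equation}

The relation $fk_v=k_{Av}f$ gives $\psi(x+v)-\psi(x)=J_{Av}(Ax)-J_v(x)$. Take the Fourier coefficient at $p_{n+1}$, choosing $v\in V$ with $\chi_{p_{n+1}}(v)\neq1$. Using \eqref{Eqb} and $\chi_{p_n}(Av)=\chi_{p_{n+1}}(v)$, we obtain
\[
\widehat\psi(p_{n+1})=b(p_n)-b(p_{n+1}).
\]
The left side is summable by Lemma \ref{LmDecay}. So the limits $b_\pm=\lim_{n\to\pm\infty}b(p_n)$ exist, and the sum in the statement equals $b_--b_+$.

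Fix $v\in V$ with $\chi_p(v)\neq1$. Let $t_n\in(-\frac12,\frac12]$ represent $p_n\cdot v$ modulo $1$. Then $t_0\neq0$, and
\[
t_{n+1}+t_{n-1}=(\operatorname{tr}A)\,t_n\pmod 1.
\]
Suppose that $b_+\neq0$. By \eqref{Eqb} and Lemma \ref{LmDecay}, $\lambda^nt_n\to0$ as $n\to+\infty$. For large $n$ the recurrence then holds in $\R$, so $t_n=c_1\lambda^n+c_2\lambda^{-n}$, and necessarily $c_1=c_2=0$. Running the recurrence backward gives $t_0=0$, a contradiction. So $b_+=0$. The same argument gives $b_-=0$.
\end{proof}

\subsection{Completing the proof}
Let $\psi_0=\psi-\int\psi$, and consider the correlations
\[
C_n=\int\psi_0\cdot(\psi_0\circ A^n)=\sum_{p\neq0}\widehat\psi(p_n)\,\overline{\widehat\psi(p)}.
\]
The function $\psi$ is $\alpha$-H\"older for some $\alpha\in(0,1)$, so $\sum_{|p|\geq R}|\widehat\psi(p)|^2=O(R^{-2\alpha})$. The slopes of $u$ and $s$ are quadratic irrationals, so $|p\cdot u|$ and $|p\cdot s|$ are at least $c/|p|$ for some $c>0$. Hence $|p|\,|p_n|\geq c\lambda^{|n|}$, and one of $|p|$, $|p_n|$ is at least $\sqrt c\,\lambda^{|n|/2}$. By the Cauchy--Schwarz inequality,
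\[
\sum_{p\neq0}|\widehat\psi(p_n)|\,|\widehat\psi(p)|=O(\lambda^{-\alpha|n|/2}).
\]
We may therefore exchange the sums over $n$ and $p$, and Proposition \ref{PropObs} gives $\sum_nC_n=0$. Consequently
\[
\Big\|\sum_{j=0}^{N-1}\psi_0\circ A^j\Big\|_{L^2}^2=\sum_{|n|<N}(N-|n|)\,C_n=-\sum_{n\in\Z}\min(|n|,N)\,C_n
\]
is bounded in $N$. So $\psi_0$ is an $L^2$ coboundary, and by (H3) a continuous one.

It follows that all $f$-invariant measures have the same unstable exponent. This exponent is at most $h_{\mathrm{top}}(f)=\log\lambda$, by Pesin's formula for $\mu^+$. It is at least $\log\lambda$, by Ruelle's inequality for the measure of maximal entropy. Applying the same argument to $f^{-1}$ shows that all stable exponents equal $-\log\lambda$. Theorem \ref{ThmSmooth} now follows from (H4). \qed

\section{Non-rigid actions: proof of Theorem \ref{ThmEx}}\label{SEx}

\subsection{The construction}
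Let $A\in\SL_d(\Z)$ be irreducible and hyperbolic, with eigenvectors $e_1,e_2$ for real eigenvalues $\mu>1$ and $\nu>0$. Let $\varrho>1$ be the spectral radius of $A^{-1}$, and suppose that $r\geq1$ satisfies
\begin{equation}\label{EqBunch}
\nu\varrho^r<\mu.
\end{equation}
Put $\phi(x)=\sin2\pi x_1$. For small $\eps>0$, the map
\[
f(x)=Ax+\eps\phi(x)e_2
\]
is an Anosov diffeomorphism of $\T^d$.

\begin{lemma}\label{LmField}
For small $\eps$, there is $a\in C^r(\T^d)$ with $\|a\|_{C^r}=O(\eps)$ such that the vector field $X=e_1+ae_2$ satisfies $Df\cdot X=\mu X\circ f$.
\end{lemma}

\begin{proof}
The equation reads $a=\mathcal L_\eps a+\eps\mu^{-1}(\partial_{e_1}\phi)\circ f^{-1}$, where
\[
\mathcal L_\eps a=\mu^{-1}\big((\nu+\eps\,\partial_{e_2}\phi)\,a\big)\circ f^{-1}.
\]
For fixed $N$, the function $\mathcal L_\eps^Na$ is $a\circ f^{-N}$ multiplied by a smooth factor. As $\eps\to0$, this factor tends to $(\nu/\mu)^N$ and $f^{-N}$ tends to $A^{-N}$, both in $C^\infty$. By the chain rule,
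\[
\limsup_{\eps\to0}\|\mathcal L_\eps^N\|_{C^r\to C^r}\leq C(\nu/\mu)^N\|A^{-N}\|^r,
\]
with $C$ independent of $N$. By \eqref{EqBunch}, the right side is less than $1/2$ for some $N$. So $I-\mathcal L_\eps$ has a uniformly bounded inverse for small $\eps$.
\end{proof}

Let $g^t$ be the flow of $X$. It is $C^r$ and satisfies $fg^tf^{-1}=g^{\mu t}$. Choose $w\neq0$ with $A^tw=\mu w$. Then
\[
\Phi(A)=f,\qquad\Phi(v)=g^{w\cdot v}\quad(v\in\Z^d)
\]
defines a $C^r$ action of $\Gamma_A$.

This action is faithful. By considering homology, we see that its kernel lies in $\Z^d$. By irreducibility, $w\cdot v\neq0$ for $v\neq0$. If $g^t=\id$ with $t\neq0$, then $g^{t/\mu^n}=\id$ for all $n$, which is impossible because $X\neq0$.

\subsection{Dimension two}
Take $\mu=\varrho=\lambda$ and $\nu=\lambda^{-1}$. Then \eqref{EqBunch} says exactly that $r<2$. The point $0$ is fixed by $f$. The first coordinate of $e_2$ is nonzero, so $\operatorname{tr}Df(0)\neq\operatorname{tr}A$. Hence $f$ is not $C^1$ conjugate to an affine map. This proves (1).

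\subsection{Dimension at least four}
Let $A$ be the companion matrix of
\[
x^d-n\,x^{d-2}(x-3)+(-1)^d,
\]
so that $\det A=1$. As $n\to\infty$, this polynomial has a real root $\nu\to3$, a real root $\mu\sim n$, and $d-2$ roots of modulus asymptotic to $(3n)^{-1/(d-2)}$. For large $n$, no nonempty set of roots omitting $\mu$ has a product of modulus one, so $A$ is irreducible. Moreover, \eqref{EqBunch} holds for large $n$ because $r<d-2$. Fix such an $n$.

Let $h=\id+P$ be the conjugacy close to the identity with $hf=Ah$. Then $P\circ f-AP=-\eps\phi e_2$. By hyperbolicity, $P$ takes values in $\R e_2$. So we can write $h^{-1}(y)=y+Q_\eps(y)e_2$. The equation $fh^{-1}=h^{-1}A$ becomes $Q_\eps\circ A=\nu Q_\eps+\eps\,\phi\circ h^{-1}$. Since $\nu>1$,
\[
Q_\eps=-\eps\sum_{j\geq0}\nu^{-j-1}\phi\circ h^{-1}\circ A^j.
\]
Thus $Q_\eps/\eps$ converges uniformly, as $\eps\to0$, to the function $W=-\sum_{j\geq0}\nu^{-j-1}\phi\circ A^j$.

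Suppose that a homeomorphism $k$ conjugates a finite index subgroup of $\Phi(\Gamma_A)$ to an affine group. This subgroup contains a positive power of $f$, and it contains $g^t$ for a dense set of $t$. By Lemma \ref{LmAff}(3), $kh^{-1}$ is affine. So $hg^th^{-1}$ is a translation for a dense set of $t$, and hence for all $t$.

Write $hg^th^{-1}=T_{tz}$. The group relation gives $Az=\mu z$. Both $h-\id$ and $X-e_1$ take values in $\R e_2$, so $z=e_1$. Therefore $h^{-1}(y+te_1)=g^t(h^{-1}y)$, which gives
\[
|Q_\eps(y+te_1)-Q_\eps(y)|\leq\|a\|_{C^0}|t|=O(\eps)\,|t|.
\]
If this happened for a sequence $\eps\to0$, then $W$ would be Lipschitz in the direction $e_1$. In that case $|q\cdot e_1|\,|\widehat W(q)|$ would be bounded over $q\in\Z^d$. But for $q=(A^t)^j(1,0,\dots,0)$ this quantity is a nonzero constant times $(\mu/\nu)^j$, which is unbounded. So (2) holds for all sufficiently small $\eps$. \qed

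\section{A group without free subgroups: proof of Theorem \ref{ThmNoTits}}\label{SNoTits}

Brin and Squier \cite{BS} proved that the group of piecewise linear homeomorphisms of the line contains no $\F_2$. We adapt their argument to families of $C^1$ maps that are locally affine outside a very thin Cantor set.

\subsection{A uniform Brin--Squier lemma}
Let $\F_2=\langle a,b\rangle$ act by increasing bijections on a totally ordered set. Put
\[
\sigma(y)=\max\{ay,\ a^{-1}y,\ by,\ b^{-1}y\}.
\]
Then $\sigma$ is an increasing bijection with $\sigma(y)\geq y$, and $\sigma^{-1}(y)$ is the minimum of the same four points. A \emph{cell} is an interval of the form $[y,\sigma y]$. Put $B_n(y)=[\sigma^{-n}y,\sigma^ny]$. A word of length at most $n$ sends $y$ into $B_n(y)$, and both endpoints of $B_n(y)$ lie in the orbit of $y$. We write $\supp c$ for the set of points moved by $c$.

\begin{lemma}\label{LmBS}
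For every nontrivial $c\in\F_2$ and every $M\geq1$, there are a nontrivial $c'\in\F_2$ and an integer $R$ with the following property. For every action of $\F_2$ on $\R$ by increasing homeomorphisms and every $x\in\R$, if $\supp c\cap B_R(x)$ is covered by $M$ cells, then $c'(x)=x$.
\end{lemma}

\begin{proof}
Suppose that this fails for $c$ and $M$. List the nontrivial elements of $\F_2$ as $w_1,w_2,\dots$. Finitely many nontrivial normal subgroups of $\F_2$ have a nontrivial intersection. So there are $c_k\neq1$ and $r_k$ such that, for each $i\leq k$, the word $c_k$ is a product of conjugates of $w_i^{\pm1}$ by words of length at most $r_k$.

By assumption, for each $k$ there are an action and a point $x_k$ such that $c_k(x_k)\neq x_k$ and $\supp c\cap B_{r_k+k}(x_k)$ is covered by $M$ cells. Each $w_i$ with $i\leq k$ then moves some point of $B_{r_k}(x_k)$.

Form the ultraproduct of these actions along a nonprincipal ultrafilter. Let $Y$ be the set of classes of sequences $(y_k)$ with $y_k\in B_{r_k+n}(x_k)$ for some $n$ independent of $k$. Then $Y$ is totally ordered and invariant, $\F_2$ acts faithfully on $Y$, and the support of $c$ in $Y$ is covered by $M$ cells. Hence the support of every element of the normal closure of $c$ is covered by finitely many cells.

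The sets $\bigcup_nB_n(y)$, which we call \emph{blocks}, partition $Y$ into invariant convex sets. Each cell lies in one block. Choose a nontrivial $w$ in the normal closure of $c$ whose support meets the least possible number of blocks, and let $P$ be one of these blocks. Then $\supp w\cap P\subset[y,\sigma^ny]$ for some $y\in P$ and some $n$. Choose $\gamma\in\F_2$ with $\gamma y=\sigma^{n+1}y>\sigma^ny$.

The elements $w$ and $w'=\gamma w\gamma^{-1}$ have disjoint nonempty supports in $P$. So $[w,w']$ acts trivially on $P$, and also on every block on which $w$ acts trivially. By minimality, $[w,w']=1$. Commuting nontrivial elements of a free group have a common nontrivial power, and a nonzero power of an increasing bijection has the same support as the bijection. Hence $\supp w=\supp w'$, a contradiction.
\end{proof}

\subsection{The diffeomorphism $g$}
Call a family of closed subsets of $\R$ \emph{lacunary} if there is $M$ with the following property. For every $\theta>0$ there is $\eps>0$ such that, for every member $\Sigma$ and every interval $I$ with $|I|\leq\eps$, the set $\Sigma\cap I$ is covered by $M$ intervals of length $\theta|I|$. Lacunarity is preserved under unions of a bounded number of members, and under images by uniformly bi-Lipschitz homeomorphisms.

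The Cantor set
\[
C=\Big\{\sum_{k\geq1}\omega_k2^{-k^2}:\ \omega_k\in\{0,1\}\Big\}\subset[0,1)
\]
is lacunary with $M=2$. Indeed, suppose that $C\cap I$ has at least two points, and let $k$ be the first index at which the digits of its points differ. Then $|I|\geq2^{-k^2-1}$, while $C\cap I$ is covered by two intervals of length $2^{-k^2-2k}$. Moreover $k\to\infty$ as $|I|\to0$.

Let $\kappa$ be the distribution function of a nonatomic probability measure on $C$, and put
\[
\xi(t)=\int_{-\infty}^t\big(\kappa(\tau)-2\kappa(\tau-1)+\kappa(\tau-2)\big)\,d\tau.
\]
The function $\xi$ is $C^1$, nonzero and supported in $[0,3]$. It is locally affine outside $C\cup(C+1)\cup(C+2)$. Take a small embedded closed box in $\T^2\setminus\{0\}$, with coordinates $x_0+\tau s+tu$. In this box define
\[
g(x_0+\tau s+tu)=x_0+\tau s+\big(t+\zeta(\tau)\,\xi(t/\delta)\big)u,
\]
and let $g$ be the identity elsewhere. Here $\zeta$ is a nonzero smooth bump function. We choose $\delta>0$ and $\zeta$ so that the perturbation is supported in the interior of the box and its $t$-derivative is at most $1/2$ in absolute value. Then $g\in\Diff^1(\T^2)$.

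Since $g\neq\id$ is the identity on an open set, it is not conjugate to an affine map. By Theorem \ref{ThmTop}, $\langle A,g\rangle$ is not virtually solvable.

\subsection{Absence of free subgroups}
Let $H=\langle A^ngA^{-n}:n\in\Z\rangle$. The quotient $\langle A,g\rangle/H$ is cyclic, so it suffices to show that any two elements $a,b\in H$ satisfy a nontrivial relation.

The pair $(a,b)$ defines an action of $\F_2$ on each line $\ell\subset\R^2$ parallel to $u$. By construction, these actions have the following properties, with constants independent of $\ell$.
\begin{enumerate}
\item[(a)] The maps $\sigma^{\pm1}$ are $D$-Lipschitz for some $D\geq1$.
\item[(b)] The maps $a^{\pm1},b^{\pm1}$ are locally affine outside a closed set $\Sigma_\ell$, and the family $(\Sigma_\ell)$ is lacunary, with some constant $M$.
\item[(c)] There is $L$ such that every segment of length $L$ contains a common fixed point. This holds because $a$ and $b$ are the identity near $0\in\T^2$.
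\end{enumerate}
Put $\Delta(x)=\sigma(x)-x$ and $I_j(x)=[\sigma^jx,\sigma^{j+1}x]$. Points with $\Delta(x)=0$ are fixed by every word, so we consider only points with $\Delta(x)>0$.

\textbf{Step 1: small displacements.} Fix a nontrivial word $c$ in the second derived subgroup of $\F_2$, and let $n$ be its length. If $B_n(y)$ misses $\Sigma_\ell$, then the generators are affine on $B_n(y)$. In that case $c(y)=y$, because the affine group of the line is metabelian. Hence
\begin{equation}\label{EqSupp}
\supp c\subset\bigcup_{z\in\Sigma_\ell}B_n(z).
\end{equation}
Apply Lemma \ref{LmBS} to $c$ and $2M(2n+1)$, obtaining $c'$ and $R$. By (a),
\[
D^{-|j|}\Delta(x)\leq|I_j(x)|\leq D^{|j|}\Delta(x).
\]
Together with (b), this gives $\eta>0$ with the following property. If $\Delta(x)\leq\eta$, then $\Sigma_\ell\cap B_{R+n}(x)$ is covered by $M$ intervals, each shorter than every $I_j(x)$ with $|j|\leq R+n$. It is therefore covered by $2M$ of the cells $I_j(x)$. By \eqref{EqSupp}, $\supp c\cap B_R(x)$ is covered by $2M(2n+1)$ cells. So $c'(x)=x$ whenever $\Delta(x)\leq\eta$.

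\textbf{Step 2: the remaining points.} Let $x$ be any point with $\Delta(x)>0$. By (c), the cells $I_j(x)$, $j\in\Z$, have total length at most $L$. If $I_j(x)$ contains a point $z\in\supp c'$, then by Step 1
\[
|I_j(x)|+|I_{j+1}(x)|\geq\Delta(z)>\eta.
\]
So at most $2L/\eta$ of these cells meet $\supp c'$. Apply Lemma \ref{LmBS} to $c'$ and $\lceil2L/\eta\rceil$. We obtain a nontrivial word $c''$ that fixes every point of every line $\ell$. Thus $c''(a,b)=\id$, and the proof of Theorem \ref{ThmNoTits} is complete. \qed

\end{document}
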